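# Fiducial theory and minimax inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a group model the fiducial distribution gives the best equivariant rule, with or without a Haar measure. This paper asks when the restriction to equivariant rules can be removed. For every Polish group, an averaged Reiter condition is necessary and sufficient for the fiducial risk to be a limit of Bayes risks in all group problems with bounded loss. If the group has a complete right invariant metric, in particular if it is abelian, the condition is also necessary and sufficient for minimaxity. A separable Fréchet space satisfies the condition if and only if it is nuclear. For a sample of size $n\ge2$ in Hilbert space, the fiducial mean is minimax for all error laws with covariance $\Sigma$ if and only if $\operatorname{tr}\Sigma^{1/2}<\infty$.

*MSC classification.* Primary 62C20; secondary 62A01, 43A07, 46A11.

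*Key words.* Fiducial, group model, Hunt–Stein theorem, amenability, nuclear space.

## 1. Introduction

Estimation by means of a fiducial distribution goes back to Pitman (1939), and was extended to groups with a Haar measure by Hora and Buehler (1966). Taraldsen and Lindqvist (2013, Theorem 1) showed that no invariant measure is needed: when the parameter space is the group itself, the risk of an equivariant rule is an average of its fiducial expected loss. Their group example without a Haar measure is a location parameter in an infinite-dimensional Hilbert space.

That theorem, like the later account in Taraldsen and Lindqvist (2021), compares equivariant rules only. For amenable locally compact groups the Hunt–Stein theory gives minimaxity among all rules [Kiefer (1957), Bondar and Milnes (1981)]. Luschgy (1998) gave sufficient conditions for the same conclusion in Banach spaces. The aim here is a necessary and sufficient condition.

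The condition is suggested by a short calculation. Let the data be $X=(T,Y)$ with $T=\theta V$, where $\theta$ and $V$ belong to a group $G$ and the law of $(V,Y)$ is known. The fiducial distribution $\Phi^x$ for $x=(t,y)$ is the law of $tV^{-1}$ given $Y=y$. For an invariant loss $\gamma$ put

$$
r(y)=\inf_a\int\gamma(\theta,a)\,\Phi^x(d\theta),\qquad \rho_F=E\,r(Y).
$$

Invariance makes the infimum independent of $t$. The number $\rho_F$ will be called the *fiducial risk*.

Write $\|\mu-\nu\|=\sup_B|\mu(B)-\nu(B)|$, and let $\pi g$ be the law of $\Theta g$ when $\Theta\sim\pi$. For probability measures $\pi$ and $Q$ on $G$ define

$$
\Delta(\pi,Q)=\int\|\pi g-\pi\|\,Q(dg).
$$

Let $\Theta$ and $S$ have law $\pi$ and be independent of $(V,Y)$, and put $T=\Theta V$. If $0\le\gamma\le1$, the risk $\rho(\theta,\delta)$ of an arbitrary rule $\delta$ satisfies

$$
\begin{aligned}
\int\rho(\theta,\delta)\,\pi(d\theta)
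&=E\,\gamma(\Theta,\delta(\Theta V,Y))&&\text{Model}\\
&=E\,\gamma(TV^{-1},\delta(T,Y))&&\text{Solve for }\Theta\\
&\ge E\,\gamma(SV^{-1},\delta(S,Y))-\Delta(\pi,P_V)&&T\sim\pi V\text{ given }(V,Y)\\
&\ge\rho_F-\Delta(\pi,P_V)&&SV^{-1}\sim\Phi^{(S,Y)}\text{ given }(S,Y).
\end{aligned}\tag{1}
$$

So $\rho_F$ is the minimax risk whenever $\Delta(\pi,P_V)$ can be made small.

The main result, Theorem 1 in Section 2, contains the converse. Suppose that $G$ has a complete right invariant metric and that $\Delta(\cdot,Q)$ is bounded away from zero for some $Q$. Then there is a problem in which every equivariant estimator is wrong with probability near one, while another estimator is right with probability near one for every $\theta$.

Section 3 shows that this happens in every infinite-dimensional separable Banach space, although these groups are abelian. It also gives the exact covariance threshold in the Hilbert space example. Section 4 discusses earlier work and the case that remains open.

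## 2. Minimax inference

Throughout, $G$ is a Polish group with unit $e$, and priors are Borel probability measures. Rules are Borel and may be randomized. The independent randomization is suppressed in the notation.

**Definition 1 (Group problem).** Let $G$ have Borel actions on standard Borel spaces $\Omega_X$ and $\Omega_A$, and assume that there is a Borel equivariant estimator $\tau:\Omega_X\to G$. A *group model* is given by $X=\theta U$, where $\theta\in G$ and $U$ has a known law. A *group problem* is a group model together with a Borel loss $\gamma\ge0$ such that $\gamma(g\theta,ga)=\gamma(\theta,a)$.

The map $x\mapsto(\tau(x),\tau(x)^{-1}x)$ brings the model to the form used in the Introduction, with $U=(V,Y)$ and with $Y$ a maximal invariant.

The existence of $\tau$ makes the action on $\Omega_X$ free. Taraldsen and Lindqvist (2013) do not require this, but a minimax theorem needs some such assumption. For example, take $G=\mathbb R$, no data, the loss $\min(|\theta-a|,1)$, and one extra invariant action with loss 2. The only equivariant rule has risk 2, and the minimax risk is 1.

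The function $r$ is universally measurable and has universally measurable $\varepsilon$-minimizers $a(y)$ at $t=e$ [Bertsekas and Shreve (1978), Propositions 7.47 and 7.50]. After a change on a null set, $\delta(t,y)=ta(y)$ is a Borel equivariant rule with constant risk at most $\rho_F+\varepsilon$. Conditioning on $Y$ shows that no equivariant rule has risk below $\rho_F$. This is the theorem of Taraldsen and Lindqvist in the present notation. It gives

$$
\rho_B:=\sup_\pi\inf_\delta\int\rho(\theta,\delta)\,\pi(d\theta)
\ \le\ \rho_M:=\inf_\delta\sup_\theta\rho(\theta,\delta)\ \le\ \rho_F .
$$

A best equivariant rule, when it exists, is minimax exactly when $\rho_M=\rho_F$.

**Definition 2 (Mean Reiter property).** The group $G$ has the *mean Reiter property* if $\inf_\pi\Delta(\pi,Q)=0$ for every probability measure $Q$ on $G$.

*Consequences of the property.* Let $\pi^x$ be the posterior and $P_X^\pi$ the marginal law of $X$ under the prior $\pi$. As in (1), the laws of $(X,\Theta)$ and $((S,Y),SV^{-1})$ are at distance at most $\Delta(\pi,P_V)$. The same then holds for their first marginals. Their conditional laws given the first component are $\pi^x$ and $\Phi^x$, so the triangle inequality gives

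$$
\int\|\pi^x-\Phi^x\|\,P_X^\pi(dx)\le2\Delta(\pi,P_V).\tag{2}
$$

For a loss with values in $[0,1]$, the Bayes risk is at least $\rho_F$ minus the left side of (2). If that side can be made arbitrarily small, then $\rho_B=\rho_F$ for all bounded losses.

Call a loss *closed* if every sequence of actions has a subsequence $(a_j)$ for which some action $a$ satisfies $\gamma(\theta,a)\le\liminf_j\gamma(\theta,a_j)$ for all $\theta$. Squared distance in a Hilbert space is closed, by weak compactness of balls.

Let $\gamma$ be closed, let $r_j$ correspond to the loss $\min(\gamma,j)$, and fix $x=(t,y)$. Choose $a_j$ with
$$\int\min(\gamma(\theta,a_j),j)\,\Phi^x(d\theta)\le r_j(y)+1/j.$$
Pass to a subsequence as above. Fatou's lemma gives $r(y)\le\lim_jr_j(y)$, so $r_j\uparrow r$. By monotone convergence, $\rho_B=\rho_F$ extends from bounded to closed losses. In particular, for a bounded or closed loss,

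$$
\inf_\pi\Delta(\pi,P_V)=0\quad\Longrightarrow\quad\rho_B=\rho_M=\rho_F.\tag{3}
$$

*A spectral gap.* The converse uses the Hellinger affinity $\mathcal A(\mu,\nu)=\int\sqrt{d\mu\,d\nu}$. For probability measures it satisfies

$$
1-\|\mu-\nu\|\le\mathcal A(\mu,\nu)\le1-\tfrac12\|\mu-\nu\|^2.\tag{4}
$$

Let $\mathcal H$ be the union of the real spaces $L^2(\mu)$ over all finite measures $\mu$ on $G$. Here $f\in L^2(\mu)$ is identified with $f\sqrt{d\mu/d\nu}\in L^2(\nu)$ when $\mu\ll\nu$. This is a Hilbert space, since countably many finite measures are dominated by one. Write $\sqrt\mu$ for $1\in L^2(\mu)$, so that $\langle\sqrt\mu,\sqrt\nu\rangle=\mathcal A(\mu,\nu)$.

Right translation gives orthogonal operators $R_g$ with $R_g\sqrt\mu=\sqrt{\mu g}$. The function $g\mapsto\mathcal A(\mu,\nu g)$ is upper semicontinuous, because $2\mathcal A(\mu,\nu)$ is the infimum of $\int f\,d\mu+\int f^{-1}d\nu$ over continuous $f>0$ with bounded logarithm. Every vector is a difference $\sqrt\mu-\sqrt\nu$, so all functions $g\mapsto\langle\xi,R_g\xi'\rangle$ are Borel.

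Integrating these functions with respect to $Q$ defines a contraction $R_Q$. Iterated integration gives $R_Q^m=R_{Q^{*m}}$, where $Q^{*m}$ is the convolution power. If $Q$ is invariant under inversion, then $R_Q$ is self-adjoint. Since $|\langle\xi,R_g\xi\rangle|\le\langle|\xi|,R_g|\xi|\rangle$, in that case

$$
\|R_Q\|=\sup_\pi\int\mathcal A(\pi,\pi g)\,Q(dg).
$$

Assume now that the mean Reiter property fails, so that $\Delta(\pi,Q)\ge c>0$ for some $Q$ and all $\pi$. Since $\|\pi g^{-1}-\pi\|=\|\pi g-\pi\|$, the law $Q$ may be symmetrized. Inequality (4) and Jensen's inequality then give

$$
\|R_Q\|\le\lambda:=1-c^2/2<1.
$$

*A problem in which equivariant rules fail.* Fix $\eta\in(0,1/3)$. Choose an integer $k\ge1/\eta$, and then $m$ with $k^2\lambda^{2m}<\eta$. Let $Y=(Y_1,\dots,Y_k)$ have independent components with law $Q^{*m}$. Let $J$ be independent of $Y$ and uniform on $\{1,\dots,k\}$. Consider the problem

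$$
V=Y_J,\qquad X=(\theta V,Y),\qquad\Omega_A=G,\qquad\gamma(\theta,a)=1\{a\ne\theta\}.\tag{5}
$$

For every prior $\pi$ and $i\ne j$,

$$
E\,\mathcal A(\pi Y_i,\pi Y_j)=\|R_Q^m\sqrt\pi\|^2\le\lambda^{2m}.\tag{6}
$$

Taking $\pi$ to be a point mass gives $P(Y_i=Y_j)\le\lambda^{2m}$. The $Y_i$ are therefore distinct with probability at least $1-\eta$, and the fiducial distribution is then uniform on $k$ points. Hence

$$
\rho_F\ge1-2\eta.\tag{7}
$$

A *selector* is a Borel map $f=(f_1,\dots,f_k)$ from $G\times G^k$ to the probability simplex. It defines the rule that returns $ty_j^{-1}$ with probability $f_j(t,y)$. The risk of this rule is at most

$$
\beta(\theta,f)=1-E\,f_J(\theta Y_J,Y).
$$

Given $\pi$, let $\mu_j$ be the law of $(\Theta Y_j,Y)$. Take densities with respect to $\sum_j\mu_j$, and let $f$ select an index with the largest density. By (4) and (6),

$$
\int\beta(\theta,f)\,\pi(d\theta)
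\le\frac1k\sum_{i\ne j}\bigl(1-\|\mu_i-\mu_j\|\bigr)
=\frac1k\sum_{i\ne j}E\bigl(1-\|\pi Y_i-\pi Y_j\|\bigr)<\eta.\tag{8}
$$

Thus $\rho_B\le\eta<\rho_F$.

The selector in (8) may be taken continuous: approximate it in $L^1(\sum_j\mu_j)$ by a continuous function and project onto the simplex. For continuous $f$ the function $\beta(\cdot,f)$ is continuous, so $O_f=\{\theta:\beta(\theta,f)<\eta\}$ is open. Moreover,

$$
\text{every compact }K\subset G\text{ lies in }O_f\text{ for some continuous selector }f.\tag{9}
$$

Otherwise the convex set of the functions $\beta(\cdot,f)$ in $C(K)$ would be disjoint from the open convex set $\{h:\max_Kh<\eta\}$. A separating functional is bounded above on the latter set and is hence positive. Normalized, it is a prior with $\int\beta(\theta,f)\,\pi(d\theta)\ge\eta$ for all continuous $f$, contrary to (8).

*One rule for all parameter values.* The selectors in (9) must now be combined into a single Borel rule. The model need not be dominated, so the usual weak compactness argument is unavailable. Choosing $K$ directly from the data would make the selector depend on the error. The remedy is a random compact set whose law is almost unaffected by the error.

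Assume that the topology of $G$ is given by a complete right invariant metric $d$. Choose a compact set $C=C^{-1}$ containing $e$ with $P(V\notin C)\le\eta$. Let $(q_l)$ be dense in $G$, and for $i,l\ge1$ put

$$
B_l=\{q_1,\dots,q_l\}\,C^l,\qquad h_i(t)=\min\{l:d(t,B_l)\le2^{-i}\}.
$$

The sets $B_l$ are compact and increasing, and $B_lC\subset B_{l+1}$. Right invariance of $d$ and symmetry of $C$ give

$$
|h_i(tv)-h_i(t)|\le1\qquad(t\in G,\ v\in C).\tag{10}
$$

For $\alpha\in\mathbb N^{\mathbb N}$ let

$$
K_\alpha=\{\theta:h_i(\theta)\le\alpha_i\text{ for all }i\}
=\bigcap_i\{\theta:d(\theta,B_{\alpha_i})\le2^{-i}\}.
$$

This set is closed and totally bounded, and hence compact.

For open $O\subset G$ the set $\{\alpha:K_\alpha\subset O\}$ is open. Indeed, suppose that $\alpha^n\to\alpha$ and $\theta_n\in K_{\alpha^n}\setminus O$. All $\theta_n$ lie in the compact set $K_{\alpha'}$, where $\alpha'_i=\sup_n\alpha_i^n<\infty$. Any cluster point belongs to $K_\alpha\setminus O$.

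By (9), the open sets $\{\alpha:K_\alpha\subset O_f\}$ cover $\mathbb N^{\mathbb N}$. A countable subcover gives a countably valued Borel choice $\alpha\mapsto f^\alpha$ with $K_\alpha\subset O_{f^\alpha}$.

Let $W=(W_i)$ have independent components, with $W_i$ uniform on $\{1,\dots,N_i\}$ and $\sum_i1/N_i\le\eta$. Write $h=(h_i)$ and define the Borel selector

$$
f(t,y)=E\,f^{h(t)+W}(t,y).
$$

Fix $\theta$. For $v\in C$, (10) shows that the laws of $h(\theta v)+W$ and $h(\theta)+W$ are at distance at most $\sum_i1/N_i\le\eta$. The second law does not involve the error, and $\theta\in K_{h(\theta)+W}$ always. Consequently

$$
\beta(\theta,f)\le P(V\notin C)+\eta+E\,\beta\bigl(\theta,f^{h(\theta)+W}\bigr)\le3\eta.\tag{11}
$$

The nonrandomized rule that takes the first index maximizing $f_j$ can err only when $f_J\le1/2$. By Markov's inequality its risk is at most $6\eta$ for every $\theta$.

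These arguments give the main result.

**Theorem 1.** *For a Polish group $G$ the following are equivalent.*

*(a) $G$ has the mean Reiter property.*

*(b) In every group model the fiducial distribution is a limit of proper posteriors, in the sense that $\inf_\pi\int\|\pi^x-\Phi^x\|\,P^\pi_X(dx)=0$.*

*(c) $\rho_B=\rho_M=\rho_F$ in every group problem with a bounded or closed loss.*

*If $G$ has a compatible complete right invariant metric, they are also equivalent to:*

*(d) $\rho_M=\rho_F$ in every group problem with a bounded loss.*

*If such a group fails (a), then for every $\varepsilon>0$ there is a group problem with zero–one loss in which all equivariant estimators have risk at least $1-\varepsilon$, while one nonrandomized Borel estimator has risk at most $\varepsilon$ for all $\theta$.*

*Proof.* Inequality (2) gives (a)⇒(b), and the argument following it gives (b)⇒(c). If (a) fails, then (7) and (8) contradict (c). Clearly (c) implies (d). The last assertion, and with it (d)⇒(a), follows from (7) and (11) with $\eta\le\varepsilon/6$. ∎

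The metric assumption holds for all abelian, all locally compact and all solvable Polish groups; see Becker (1998). It can be relaxed in two ways.

First, the last assertion of Theorem 1 holds for $G$ as soon as some closed subgroup $G_0$ has a complete right invariant metric and fails (a). Let $s(t)$ be a Borel choice of representative of the coset $tG_0$ [Kechris (1995), Theorem 12.17]. Use the errors of problem (5) for $G_0$, and let $\delta_0$ be the estimator constructed for that problem. Since $s(\theta V)=s(\theta)$, the estimator $s(t)\,\delta_0(s(t)^{-1}t,y)$ has the same risk bound on all of $G$. The fiducial risk is unchanged.

Second, the metric assumption can be dropped if universally measurable rules are allowed and the continuum hypothesis is assumed. Let $G_0\supset C$ be a subgroup that carries $P_V$ and is an increasing union of compact sets $D_l$. Repeat the proof of (11) with the single function $h(t)=\min\{l:t\in D_lC^l\}$. This gives a Borel selector with $\beta\le3\eta$ on $G_0$.

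Under the continuum hypothesis there is an increasing chain of $\omega_1$ such subgroups with every compact set contained in some member. At $t$, use the selector of the first member containing $t$. This member is almost surely the same for $\theta$ and $\theta V$, so the bound holds on $G$. Every probability measure on $G$ is carried by one member, on which the combined selector is Borel. The selector is therefore universally measurable. Calculation (1) remains valid for such rules.

## 3. Examples

The first three examples concern location parameters. Translation is written additively, so $\pi g$ becomes $\pi+g$.

### 3.1. Hilbert space

Let $G$ be a real separable Hilbert space and let the loss be $\|\theta-a\|^2$. Suppose that $X_i=\theta+U_i$ for $i=1,\dots,n$. The errors are independent and identically distributed, with mean zero and a covariance operator $\Sigma$ of finite trace. With $Y=(U_2-U_1,\dots,U_n-U_1)$, the best equivariant estimator is the fiducial mean

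$$
\delta_F=X_1-E(U_1\mid Y)
$$

[Taraldsen and Lindqvist (2013), Section 3.3].

For $n=1$ it is always minimax. Take as prior the law of a sum of $m-1$ independent copies of $U_1$. By exchangeability $E(U_1\mid X_1)=X_1/m$, so the Bayes risk is $(1-1/m)\operatorname{tr}\Sigma$. This tends to $\rho_F$.

Let $\sigma_k^2$ be the positive eigenvalues of $\Sigma$, with orthonormal eigenvectors $e_k$. Suppose first that $\sum_k\sigma_k<\infty$. Let $\pi$ be the law of $b\sum_k\sigma_k^{1/2}g_ke_k$, where $b>0$ and the $g_k$ are independent standard normal variables. The inequalities of Pinsker and Jensen give

$$
\Delta(\pi,P_{U_1})\le\frac1{2b}\,E\Bigl(\sum_k\frac{\langle U_1,e_k\rangle^2}{\sigma_k}\Bigr)^{1/2}
\le\frac1{2b}\Bigl(\sum_k\sigma_k\Bigr)^{1/2}.
$$

Letting $b\to\infty$ and using (3) shows that $\delta_F$ is minimax.

Suppose next that $\sum_k\sigma_k=\infty$. The plan is to construct errors with a feature that the data determine, whatever $\theta$ is, but that $Y$ does not determine.

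Let $a(u)$ be the probability density proportional to $(\sin(u/4)/u)^4$. It is symmetric, has finite variance, and its characteristic function $\hat a$ vanishes outside $[-1,1]$. For an integer $\omega$ with $|\omega|\ge3$ and a sign $s=\pm1$, put

$$
p_{\omega,s}(u)=\tfrac12\bigl[a(u-1)+a(u+1)+a(u-s)\cos\omega u\bigr]\ge0.
$$

Its Fourier transform equals $\hat a(z)\cos z$ near $z=0$, and $\frac14\exp(\mathrm is(z-\omega))\,\hat a(z-\omega)$ near $z=\omega$. Thus $p_{\omega,s}$ is a probability density with mean zero and with a variance $v^2$ that does not depend on $(\omega,s)$. Under this density,

$$
E\exp(\mathrm i\omega u)=\tfrac14,\qquad E\,u\exp(\mathrm i\omega u)=\tfrac s4.\tag{12}
$$

Independently for each $i$, draw a label $Z_i$ from a fixed law that gives positive mass to every pair $(\omega,s)$. Given the label, draw $u_{i1},u_{i2},\dots$ independently from $p_{Z_i}$. Then

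$$
U_i=v^{-1}\sum_k\sigma_ku_{ik}e_k
$$

has mean zero and covariance $\Sigma$. Its law does not depend on $n$.

Fix $n\ge2$. Put $\omega_i=3^in$ for $i<n$, and $\omega_n=-\sum_{i<n}\omega_i$. For $\epsilon\in\{-1,0,1\}^n$,

$$
\sum_i\epsilon_i\omega_i=n\sum_{i<n}(\epsilon_i-\epsilon_n)3^i.
$$

This is a multiple of $3n$. It vanishes only when all $\epsilon_i$ are equal, since the first nonzero coefficient on the right is not divisible by 3.

Let $A_s$ be the event that $Z_i=(\omega_i,s)$ for all $i\le n$. Both $A_1$ and $A_{-1}$ have positive probability, and

$$
Y\text{ has the same law given }A_1\text{ as given }A_{-1}.\tag{13}
$$

To prove (13), note that given $A_s$ the vectors $(u_{ik}-u_{1k})_{2\le i\le n}$ are independent over $k$. Their common density is $\int\prod_ip_{\omega_i,s}(w+y_i)\,dw$, where $y_1=0$. Write each cosine as a sum of two exponentials and expand the product. The term indexed by $\epsilon$ is a multiple of the Fourier transform, at $\sum_i\epsilon_i\omega_i$, of a product of $n$ functions with spectrum in $[-1,1]$. It vanishes unless all $\epsilon_i$ are equal. The term $\epsilon=0$ does not contain $s$. The other two contain $s$ only through $\int\prod_ia(w+y_i-s)\,dw$, which does not depend on $s$. This proves (13).

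Now put $\xi_k=\cos(\sum_i\omega_iu_{ik})$. It is a function of $Y$, because $\sum_i\omega_i=0$. Given $Z=(Z_1,\dots,Z_n)$, the pairs $(u_{1k},\xi_k)$ are independent and identically distributed. By the strong law, $E(\xi_1\mid Z)$ is almost surely a function of $Y$, and hence so is $\zeta_k=\xi_k-E(\xi_1\mid Z)$. Define

$$
\kappa=E(u_{11}\zeta_1\mid Z).
$$

By (12), $\kappa=s4^{-n}$ on $A_s$. By (13), $\kappa$ is therefore not almost surely a function of $Y$.

The data nevertheless determine $\kappa$, since

$$
\frac{v\sum_{k\le N}\langle X_1,e_k\rangle\zeta_k}{\sum_{k\le N}\sigma_k}
=\kappa+\frac{v\sum_{k\le N}\langle\theta,e_k\rangle\zeta_k+\sum_{k\le N}\sigma_k(u_{1k}\zeta_k-\kappa)}{\sum_{k\le N}\sigma_k}.
$$

Given $Z$, each series in the last numerator has independent centered terms with summable variances, and so converges almost surely. The denominator diverges. For every $\theta$, the left side thus tends to $\kappa$ almost surely.

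It follows that $X_1-E(U_1\mid Y,\kappa)$ can be computed from the data by a Borel rule. Its risk is the constant

$$
\rho_F-E\,\|E(U_1\mid Y,\kappa)-E(U_1\mid Y)\|^2 .
$$

The subtracted term is positive. Indeed, $N^{-1}\sum_{k\le N}u_{1k}\zeta_k\to\kappa$ in $L^2$. If the term were zero, conditioning on $(Y,\kappa)$ would give $\kappa=\lim_NN^{-1}\sum_{k\le N}\zeta_kE(u_{1k}\mid Y)$, which is a function of $Y$. This proves the following.

**Theorem 2.** *Let $n\ge2$. The fiducial mean is minimax for every centered error law with covariance $\Sigma$ if and only if $\operatorname{tr}\Sigma^{1/2}<\infty$. If this trace is infinite, there is one error law with covariance $\Sigma$ for which, at every sample size $n\ge2$, another estimator has strictly smaller constant risk. For $n=1$ the fiducial mean is always minimax.*

### 3.2. Exact recovery from two observations

The minimax risk in the previous example can even be zero. Let $G=\mathbb R^3\oplus\ell^2$. For $b\in(0,1)$ let $r_k(b)=\pm1$ encode the $k$th binary digit of $b$, and put

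$$
w(b)=(1,b,b^2)\oplus\bigl(r_k(b)/k\bigr)_{k\ge1}.
$$

Let $U_i=s_iw(b_i)$ for $i=1,2$, where the $s_i$ are fair signs, the $b_i$ are uniform, and all four are independent. The error law is symmetric and has compact support.

The map $(U_1,U_2)\mapsto(-U_2,-U_1)$ preserves both the joint law and $Y$. Hence $\delta_F=(X_1+X_2)/2$, with risk $E\|U_1\|^2/2>0$.

The first three coordinates of $Y$ almost surely determine the unordered pair $\{b_1,b_2\}$. If the first coordinate is nonzero, they give $b_1+b_2$ and $b_1^2+b_2^2$. If it is zero, they give $|b_2-b_1|$ and, by division, $b_1+b_2$.

Let $X_{1k}$ be the coordinates of $X_1$ in $\ell^2$. For $b$ in the pair, compute

$$
L(b)=\lim_{N\to\infty}\frac1{\log N}\sum_{k\le N}X_{1k}\,r_k(b).
$$

For each fixed $\theta$, the series $\sum_k\theta_kr_k(b_i)$ and $\sum_kr_k(b_1)r_k(b_2)/k$ converge almost surely. Thus $L(b_1)=s_1$ and $L(b_2)=0$. The estimator

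$$
X_1-L(b_1)w(b_1)-L(b_2)w(b_2)
$$

is symmetric in $b_1,b_2$, so it is a function of the data. It equals $\theta$ almost surely for every $\theta\in G$.

### 3.3. Fréchet spaces

Let $G$ be a real separable Fréchet space with defining seminorms $p_1\le p_2\le\cdots$. It has a complete invariant metric, so all of Theorem 1 applies. It remains to decide when the mean Reiter property holds.

Suppose that $G$ is nuclear. The $p_j$ can then be chosen Hilbertian, with Hilbert–Schmidt linking maps between the associated Hilbert spaces [Pietsch (1972)]. Given $Q$ and $\varepsilon>0$, take a compact $C$ with $Q(C)\ge1-\varepsilon$. Choose $c_j>0$ so that $|x|^2=\sum_jc_jp_j(x)^2\le1$ on $C$.

The space $\{x:|x|<\infty\}$ is a separable Hilbert space. An orthonormal basis $(e_k)$ satisfies $\sum_kp_j(e_k)^2<\infty$ for every $j$, because $p_{j+1}$ is bounded by a multiple of $|\cdot|$. The Gaussian series $b\sum_kg_ke_k$ therefore converges almost surely in $G$. Its law $\pi$ satisfies $\|(\pi+x)-\pi\|\le|x|/(2b)$ by Pinsker's inequality. Hence $\Delta(\pi,Q)\le\varepsilon+1/(2b)$, and $G$ has the mean Reiter property.

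The converse uses two published results. Write $B_p=\{x:p(x)\le1\}$.

* If $M$ denotes the essential supremum of the density, then independent random vectors in $\mathbb R^n$ satisfy $M(\sum_jY_j)^{-2/n}\ge\exp(-1)\sum_jM(Y_j)^{-2/n}$ [Bobkov and Chistyakov (2014), Theorem 1].
* Let $d_{n-1}(B_q,B_p)$ be the infimum, over subspaces $F$ of dimension less than $n$, of $\sup_{x\in B_q}\inf_{z\in F}p(x-z)$. Then $G$ is nuclear if, for every continuous seminorm $p$ and every integer $l\ge1$, some continuous seminorm $q\ge p$ satisfies $d_{n-1}(B_q,B_p)\le n^{-l}$ for all $n$ [Mityagin (1961); Pietsch (1972), Chapter 9].

Assume the mean Reiter property. For an $n$-dimensional subspace $F$ on which $p$ is a norm, fix a Lebesgue measure on $F$ and put $v_F(p)=\operatorname{vol}(B_p\cap F)^{1/n}$. The key claim is that every continuous seminorm $p$ admits a continuous seminorm $q\ge p$ with

$$
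v_F(p)\ge\sqrt n\,v_F(q)\quad\text{for all }n\text{ and all such }F.\tag{14}
$$

Suppose that this fails for $p$, and assume without loss of generality that $p\le p_1$. Failure for $q=k2^kp_k$ gives a subspace $F_k$ of dimension $n_k$ with

$$
v_{F_k}(p)<k^{-1}\sqrt{n_k}\;v_{F_k}(2^kp_k).\tag{15}
$$

Let the $Y_k$ be independent and uniform on $\{x\in F_k:p_k(x)\le2^{-k}\}$. The series $Y=\sum_kY_k$ converges in $G$. Choose $\pi$ with $\Delta(\pi,P_Y)\le1/8$. After conditioning $\pi$ on a sufficiently large $p$-ball, we have $\Delta(\pi,P_Y)\le1/4$ and $\pi(p\le b)=1$ for some finite $b$.

Fix $k$, and write $n=n_k$ and $F=F_k$. Obtain $Y'$ from $Y$ by replacing $Y_k$ with an independent copy $Y_k'$. Then

$$
E\|(\pi+Y_k-Y_k')-\pi\|=E\|(\pi+Y)-(\pi+Y')\|\le\tfrac12 .
$$

Let $R$ be the self-adjoint operator of Section 2 for the symmetric law of $Y_k$. By (4), $\langle\sqrt\pi,R^2\sqrt\pi\rangle\ge1/2$. The spectral theorem and Jensen's inequality give $\langle\sqrt\pi,R^{2n}\sqrt\pi\rangle\ge2^{-n}$.

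Let $S$ be a sum of $2n$ independent copies of $Y_k$. The measures $\pi$ and $\pi+z$ are singular when $p(z)>2b$. Together with the density bound above, this gives

$$
2^{-n}\le E\,\mathcal A(\pi,\pi+S)\le P\bigl(p(S)\le2b\bigr)
\le\Bigl(\sqrt{\frac3{2n}}\;\frac{2b\,v_F(p)}{v_F(2^kp_k)}\Bigr)^{n}.
$$

By (15), $1/2\le\sqrt6\,b/k$. Since $b$ does not depend on $k$, this is false for large $k$. This proves (14).

Applying (14) successively $2l+2$ times gives $q\ge p$ with $v_F(p)\ge n^{l+1}v_F(q)$. Suppose that $d_{n-1}(B_q,B_p)>t>0$. Choose $x_1,\dots,x_n\in B_q$ successively, each at $p$-distance more than $t$ from the span of its predecessors. Then $p$ is a norm on their span $F$. Use these vectors as a coordinate basis.

The set $B_q\cap F$ contains the convex hull of the points $\pm x_j$, which has volume $2^n/n!$. Hence $v_F(q)\ge2/n$. Two points of $B_p\cap F$ that agree in all coordinates after the $j$th differ by at most $2/t$ in the $j$th. Fubini's theorem therefore gives $v_F(p)\le2/t$.

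It follows that $t\le n^{-l}$. Thus $d_{n-1}(B_q,B_p)\le n^{-l}$, and $G$ is nuclear.

**Theorem 3.** *For a real separable Fréchet space $G$, the fiducial risk equals the minimax risk in every group problem with a bounded or closed loss if and only if $G$ is nuclear. If $G$ is not nuclear, the last assertion of Theorem 1 applies.*

The positive case includes $\mathbb R^{\mathbb N}$, $C^\infty[0,1]$ and the Schwartz space, none of which has a Haar measure. A Banach space is nuclear only when it is finite-dimensional.

### 3.4. Noncommutative groups

An amenable locally compact Polish group has the mean Reiter property. This follows from tightness of $Q$ and the classical Reiter condition, which makes $\|\pi g-\pi\|$ uniformly small on a given compact set [Bondar and Milnes (1981)].

The property is also preserved by extensions. Let $N$ be a closed normal subgroup such that both $N$ and $G/N$ have it. Write $\bar g$ and $\bar Q$ for the images of $g$ and $Q$ in $G/N$, and let $s:G/N\to G$ be a Borel section. Then

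$$
s(b)g=c(b,g)\,s(b\bar g)\qquad\text{with }c(b,g)\in N.
$$

Choose $\bar\pi$ with $\Delta(\bar\pi,\bar Q)\le\varepsilon$. Let $Q'$ be the law of $c$ under $\bar\pi\otimes Q$, and choose $\nu$ on $N$ with $\Delta(\nu,Q')\le\varepsilon$. Let $\pi$ be the law of $As(B)$, where $A\sim\nu$ and $B\sim\bar\pi$ are independent. Comparing both $\pi g$ and $\pi$ with the law of $As(B\bar g)$ gives $\Delta(\pi,Q)\le2\varepsilon$.

This covers the functional location–scale model

$$
X_i(t)=\mu(t)+\sigma(t)U_i(t),\qquad\mu,\ \log\sigma,\ U_i\in C^\infty[0,1],
$$

whose group is an extension of one nuclear space by another. Suppose that the pointwise sample standard deviation of the errors is almost surely positive on all of $[0,1]$. The pointwise sample mean and standard deviation then provide $\tau$. The fiducial risk is therefore the minimax risk for every such joint error law and every bounded or closed invariant loss.

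In the other direction, consider the unitary group of $\ell^2$ with the strong topology, or the group of all permutations of $\mathbb N$. Both are amenable as topological groups. Both contain the free group on two generators as a discrete subgroup; compare Renault (2013), who credits the unitary example to Pestov. A countable group with the mean Reiter property is amenable, as is seen by taking $Q$ with full support. The first remark after Theorem 1 thus shows that minimaxity fails for both groups.

## 4. Discussion

The textbook Hunt–Stein theorem assumes a sequence of priors with $\pi_n(Bg)-\pi_n(B)\to0$ for all $g$ and all Borel sets $B$ [Lehmann and Romano (2005), Section 8.5]. For a Polish group this forces local compactness. If $B$ is a $\sigma$-compact subgroup carrying all the $\pi_n$, the assumption gives $B=G$, and Baire's theorem applies. Definition 2 avoids this restriction by letting the prior depend on the error law.

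For locally compact groups, Stone (1970) characterized convergence in probability of proper posteriors to an invariant posterior in terms of asymptotically right invariant priors. The equivalence of (a) and (b) in Theorem 1 is the corresponding statement for Polish groups, with the fiducial distribution replacing the right Haar posterior.

The closest earlier work on minimaxity is Luschgy (1998), of which only the abstract was available to me. He proves minimaxity and the extended Bayes property in Banach space location models. His tools are a general result for structure models and a concentration condition related to reproducing kernel Hilbert spaces of Gaussian measures. Implication (3) and the Gaussian priors in Sections 3.1 and 3.3 belong to that line of argument, and no priority is claimed for them. The contribution here is the necessity part of each of Theorems 1–3, together with the example of exact recovery. A related failure in infinite dimension, that of the convolution theorem, was found by Pötzelberger, Schachermayer and Strasser (2000).

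Several tools are borrowed. The Hilbert space of square roots of measures goes back to Kakutani (1948), and the passage from nonamenability to a spectral gap follows Kesten (1959). The slowly varying random choice behind (11) is in the spirit of property A of Yu (2000). The densities in Section 3.1 exploit the known fact that identification from differences, as in Kotlarski (1967), can fail when characteristic functions vanish on intervals.

One case is not settled. Conditions (a)–(c) are equivalent and imply minimaxity for every Polish group. The implication (d)⇒(a) for Borel rules has been proved only with a complete right invariant metric, or through a subgroup that has one. For arbitrary Polish groups it has been proved only for universally measurable rules under the continuum hypothesis. I do not know whether it holds for Borel rules in that generality.

## References

Becker, H. (1998). Polish group actions: Dichotomies and generalized elementary embeddings. *J. Amer. Math. Soc.* **11** 397–449.

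Bertsekas, D. P. and Shreve, S. E. (1978). *Stochastic Optimal Control: The Discrete Time Case*. Academic Press, New York.

Bobkov, S. G. and Chistyakov, G. P. (2014). Bounds on the maximum of the density for sums of independent random variables. *J. Math. Sci.* **199** 100–106.

Bondar, J. V. and Milnes, P. (1981). Amenability: A survey for statistical applications of Hunt–Stein and related conditions on groups. *Z. Wahrsch. Verw. Gebiete* **57** 103–128.

Hora, R. B. and Buehler, R. J. (1966). Fiducial theory and invariant estimation. *Ann. Math. Statist.* **37** 643–656.

Kakutani, S. (1948). On equivalence of infinite product measures. *Ann. of Math.* **49** 214–224.

Kechris, A. S. (1995). *Classical Descriptive Set Theory*. Springer, New York.

Kesten, H. (1959). Full Banach mean values on countable groups. *Math. Scand.* **7** 146–156.

Kiefer, J. (1957). Invariance, minimax sequential estimation, and continuous time processes. *Ann. Math. Statist.* **28** 573–601.

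Kotlarski, I. (1967). On characterizing the gamma and the normal distribution. *Pacific J. Math.* **20** 69–76.

Lehmann, E. L. and Romano, J. P. (2005). *Testing Statistical Hypotheses*, 3rd ed. Springer, New York.

Luschgy, H. (1998). Minimaxity and equivariance in infinite dimension. *Teor. Veroyatnost. i Primenen.* **43** 540–560.

Mityagin, B. S. (1961). Approximate dimension and bases in nuclear spaces. *Russian Math. Surveys* **16**(4) 59–127.

Pietsch, A. (1972). *Nuclear Locally Convex Spaces*. Springer, Berlin.

Pitman, E. J. G. (1939). The estimation of the location and scale parameters of a continuous population of any given form. *Biometrika* **30** 391–421.

Pötzelberger, K., Schachermayer, W. and Strasser, H. (2000). On the convolution theorem for infinite-dimensional parameter spaces. Preprint, Vienna.

Renault, J. (2013). Topological amenability is a Borel property. arXiv:1302.0636.

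Stone, M. (1970). Necessary and sufficient condition for convergence in probability to invariant posterior distributions. *Ann. Math. Statist.* **41** 1349–1353.

Taraldsen, G. and Lindqvist, B. H. (2013). Fiducial theory and optimal inference. *Ann. Statist.* **41** 323–341.

Taraldsen, G. and Lindqvist, B. H. (2021). Fiducial inference and decision theory. arXiv:2112.07060.

Yu, G. (2000). The coarse Baum–Connes conjecture for spaces which admit a uniform embedding into Hilbert space. *Invent. Math.* **139** 201–240.
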